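\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Relations in the $K$-theory of versal flags]
{Relations in the $K$-theory of versal flags: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=G^{sc}/\mu_2$ be a split semisimple group with fundamental group of order $2$ and let $X$ be its versal flag variety.
Baek, Devyatov and Zainoulline found defining relations for the ring $K_0(X)$ under a flatness hypothesis, which they checked in types ${\rm A}$ and ${\rm C}$.
Using a sign involution of the group ring of the weight lattice, we give a short elementary proof of their theorem. It needs no flatness hypothesis and, hence, covers all Dynkin types.
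We also give a finite list of defining relations for an arbitrary split semisimple group.
\end{abstract}

\maketitle

\section{Introduction}

Let $T\subset B$ be a split maximal torus and a Borel subgroup of a split semisimple group $G$ over a field. If $E$ is the generic fiber of the $G$-torsor over a classifying space of $G$, then $X=E/B$ is called the {\em versal flag} of $G$. This variety has been studied in connection with oriented cohomology theories (Gille--Zainoulline \cite{GiZa}) and with cohomological invariants (Merkurjev--Neshitov--Zainoulline \cite{MNZ}). The additive structure of its $K$-theory is given by the work of Panin \cite{Panin}.

The ring structure of $K_0(X)$ is a question about Laurent polynomials. Let $\Lambda$ be the weight lattice, let $T^*\subseteq\Lambda$ be the character group of $T$, and let $I_{sc}^W$ be the ideal of $\Z[\Lambda]$ generated by the Weyl group invariants of augmentation zero. By \cite[Ex.5.4]{GiZa} (see also \cite[\S1]{BDZ}) there is a ring isomorphism
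\begin{equation}\label{eq:K0}
K_0(X)\simeq \Z[T^*]/(I_{sc}^W\cap \Z[T^*]).
\end{equation}
So one has to find generators of the intersection $I_{sc}^W\cap \Z[T^*]$.

The main theorem of Baek--Devyatov--Zainoulline \cite[Thm.3.4]{BDZ} lists such generators when $T^*$ has index $2$ in $\Lambda$ and the root system satisfies a {\em generalized flatness condition} \cite[Def.2.9]{BDZ}. Their proof is the only one we know of. It develops a division algorithm for Laurent polynomials, shows that certain syzygies over $\Z/d\Z$ are trivial, lifts them to $\Z$, and then eliminates coefficients in four steps. The flatness condition is verified separately for types ${\rm A}$ and ${\rm C}$ using symmetric functions \cite[\S4]{BDZ}.

Our Theorem~\ref{thm:main} is the same statement, with the same generators, but without the flatness condition. The idea is as follows. Modulo the proposed generators, $I_{sc}^W$ becomes a principal ideal $(u-d)$, where $d$ is a positive integer, $u$ is odd for the grading by $\Lambda/T^*$, and $u^2=d^2$. By symmetry, an even multiple of $u-d$ is also a multiple of $u+d$. Since $\Z[\Lambda]/I_{sc}^W$ has no $2d$-torsion, it is then a multiple of $(u-d)(u+d)=0$. No syzygies and no case analysis are involved.

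That $\Z[\Lambda]/I_{sc}^W\simeq K_0(G/B)$ is torsion-free is classical. It follows from the theorem of Pittie \cite{Pi} and Steinberg \cite{St} that $\Z[\Lambda]$ is free over $\Z[\Lambda]^W$. So that no part of the argument is left to a citation, we prove this theorem in Section~\ref{sec:lead} by expanding the square of a norm. Proofs of it that proceed by ordering the weights were given by Ananyevskiy \cite{An} and Samokhin--van der Kallen \cite{SvdK}, and ours is of the same kind. It is short because we first move the lattice off the walls by a generic translation, a device we borrow from lattice point enumeration (see Beck--Sottile \cite{BS}).

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:lead} and~\ref{sec:gen}. It takes for granted only basic properties of Weyl chambers and, as in \cite{BDZ}, the fact that the fundamental orbit sums generate $\Z[\Lambda]^W$. We obtain two further results:

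$\bullet$ For $G=G^{sc}/\mu_2$ of rank $n$ and of any type, $n$ relations suffice to define $K_0(X)$ as a quotient of $\Z[T^*]$ (see Corollary~\ref{cor:K0}).

$\bullet$ For every split semisimple $G$ of rank $n$, there is an explicit list of $n\cdot[\Lambda:T^*]$ generators of $I_{sc}^W\cap\Z[T^*]$ (see Theorem~\ref{thm:general}). The lack of such a list was pointed out in \cite[\S1]{BDZ}.

\section{Leading terms and bases for Laurent polynomials}\label{sec:lead}

Let $\alpha_1,\ldots,\alpha_n$ be the simple roots of $G$, let $\omega_1,\ldots,\omega_n$ be the fundamental weights and let $W$ be the Weyl group. We write $e^\lambda$, $\lambda\in\Lambda$, for the standard basis of $\Z[\Lambda]$, and $\eps\colon\Z[\Lambda]\to\Z$, $e^\lambda\mapsto 1$, for the augmentation. Following \cite{BDZ}, put
\[
\rho(\omega_i)=\sum_{\chi\in W(\omega_i)}e^{\chi},\qquad s_i=\eps(\rho(\omega_i))=|W(\omega_i)|,\qquad \rho_i=\rho(\omega_i)-s_i .
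\]
The orbit sums $\rho(\omega_i)$ generate the ring $\Z[\Lambda]^W$ \cite[Ch.VI, \S3.4, Thm.1]{Bou}. Hence,
\[
I_{sc}^W=(\rho_1,\ldots,\rho_n).
\]

Fix a $W$-invariant inner product on $V=\Lambda\otimes\R$. The complement of the root hyperplanes in $V$ is the disjoint union of the open chambers
\[
C_w=\Big\{\sum_i c_i\,w(\omega_i)\;\Big|\; c_1,\ldots,c_n>0\Big\},\qquad w\in W.
\]
For $\chi\in W(\omega_i)$ the difference $w(\omega_i)-\chi$ is a non-negative linear combination of $w(\alpha_1),\ldots,w(\alpha_n)$ \cite[\S13.2, Lemma~A]{Hu}. Therefore,
\begin{equation}\label{eq:ineq}
(x,\chi)\le (x,w(\omega_i))\quad\text{for all }x\in\overline{C}_w\text{ and }\chi\in W(\omega_i),
\end{equation}
and the inequality is strict if $x\in C_w$ and $\chi\ne w(\omega_i)$.

\begin{dfn}\label{dfn:sigma}
Fix $\xi\in V$ such that $(\xi,\alpha^\vee)\notin\Z$ for every coroot $\alpha^\vee$; any sufficiently short vector in an open chamber will do. For $\mu\in\Lambda$ the point $\mu+\xi$ lies on no root hyperplane, so it has a unique expression
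\begin{equation}\label{eq:coord}
\mu+\xi=\sum_i c_i\,w(\omega_i),\qquad w\in W,\; c_i>0 .
\end{equation}
None of the numbers $c_i=(\mu+\xi,w(\alpha_i)^\vee)$ is an integer. We denote by $\Sigma$ the set of weights $\mu$ for which all $c_i<1$.
\end{dfn}

\begin{lemma}[Pittie, Steinberg]\label{lem:basis}
The products
\[
e^{\lambda}\rho(\omega_1)^{m_1}\cdots\rho(\omega_n)^{m_n},\qquad \lambda\in\Sigma,\; m_1,\ldots,m_n\ge 0,
\]
form a $\Z$-basis of $\Z[\Lambda]$. The classes of $e^\lambda$, $\lambda\in\Sigma$, form a $\Z$-basis of $\Z[\Lambda]/I_{sc}^W$. In particular, this quotient is torsion-free.
\end{lemma}

\begin{proof}
Given $\mu\in\Lambda$ as in \eqref{eq:coord}, set $m_i=\lfloor c_i\rfloor$ and $\lambda=\mu-\sum_i m_iw(\omega_i)$. Then $x=\lambda+\xi$ lies in the same chamber $C_w$, and $\mu\mapsto(\lambda,m_1,\ldots,m_n)$ is a bijection $\Lambda\to\Sigma\times\Z_{\ge0}^n$. Denote the corresponding product by $b_\mu$.

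Write $\mu=\lambda+\chi_1+\ldots+\chi_m$, where the list $\chi_1,\ldots,\chi_m$ consists of $m_i$ copies of $w(\omega_i)$ for each $i$. Then $b_\mu$ is the sum of the monomials $e^\nu$, $\nu=\lambda+\chi_1'+\ldots+\chi_m'$, over all choices of $\chi_j'\in W(\chi_j)$. Applying \eqref{eq:ineq} term by term, we get
\begin{align*}
\|\nu+\xi\|^2&=\|x\|^2+2\sum_j(x,\chi_j')+\sum_{j,l}(\chi_j',\chi_l')\\
&\le\|x\|^2+2\sum_j(x,\chi_j)+\sum_{j,l}(\chi_j,\chi_l)=\|\mu+\xi\|^2 .
\end{align*}
(For the term $(\chi_j',\chi_l')$, first apply an element of $W$ taking $\chi_j'$ to $\chi_j\in\overline{C}_w$.) Since $x\in C_w$, the inequality is strict unless $\chi_j'=\chi_j$ for all $j$. Thus
\[
b_\mu=e^\mu+(\text{monomials }e^\nu\text{ with }\|\nu+\xi\|<\|\mu+\xi\|).
\]
Every ball contains only finitely many weights, so this unitriangular family is a $\Z$-basis of $\Z[\Lambda]$.

In other words, $\Z[\Lambda]$ is a free module with basis $\{e^\lambda\}_{\lambda\in\Sigma}$ over the polynomial ring $\Z[t_1,\ldots,t_n]$, where $t_i$ acts as $\rho(\omega_i)$. Specializing $t_i\mapsto s_i$ gives the second claim.
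\end{proof}

\begin{remark}
For a short dominant $\xi$, the set $\Sigma$ consists of the weights $\sum_{w(\alpha_i)<0}w(\omega_i)$, $w\in W$, and we recover the basis of \cite[Thm.2.2]{St}. We will not need this description.
\end{remark}

\section{The generators for index 2}\label{sec:gen}

Throughout this section $\Lambda/T^*=\Z/2\Z$. We grade $\Z[\Lambda]$ by assigning to $e^\lambda$ the class $|\lambda|\in\Lambda/T^*$, so that the component of degree $0$ is $\Z[T^*]$. As $T^*$ contains the roots, each $\rho(\omega_i)$ is homogeneous of degree $|\omega_i|$.

Number the fundamental weights so that $|\omega_i|=1$ exactly for $1\le i\le n'$. Note that $n'\ge 1$, because the $\omega_i$ generate $\Lambda$. For $1\le i\le n'$ choose integers $a_{i,j}$ with
\[
d_i:=\gcd(s_i,\ldots,s_{n'})=\sum_{j=i}^{n'}a_{i,j}s_j,\quad\text{and put}\quad \tilde\rho(\omega_i)=\sum_{j=i}^{n'}a_{i,j}\rho(\omega_j).
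\]
Thus $\tilde\rho(\omega_i)$ is a $W$-invariant of degree $1$ and augmentation $d_i$. We abbreviate
\[
u=\tilde\rho(\omega_1),\qquad d=d_1 .
\]

\begin{dfn}[{\cite[Def.3.2]{BDZ}}]\label{dfn:gen}
Let $\lambda_0$ be a weight of degree $1$. Define elements of $\Z[T^*]$ by
\begin{itemize}
\item[(1)] $h_{1,i}=e^{\lambda_0}\big(\tfrac{r_i}{s_i}\rho(\omega_i)-\tfrac{r_i}{d_{i+1}}\tilde\rho(\omega_{i+1})\big)$ for $1\le i<n'$, where $r_i=\operatorname{lcm}(s_i,d_{i+1})$;
\item[(2)] $h_{2,i}=\rho(\omega_i)u-ds_i$ for $1\le i\le n'$;
\item[(3)] $h_{3,i}=\rho_i$ for $n'<i\le n$.
\end{itemize}
\end{dfn}

Let $J$ be the ideal that these elements generate in the larger ring $\Z[\Lambda]$. The induction in the next lemma is Step~4 of the proof of \cite[Thm.3.4]{BDZ}, which we need only for integer coefficients.

\begin{lemma}\label{lem:principal}
We have $u^2-d^2\in J$ and $I_{sc}^W=J+(u-d)$.
\end{lemma}

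\begin{proof}
The first claim holds because $u^2-d^2=\sum_{i}a_{1,i}h_{2,i}$.

The elements $e^{-\lambda_0}h_{1,i}$, $h_{2,i}$, $h_{3,i}$ and $u-d$ are $W$-invariants of augmentation zero, so $J+(u-d)\subseteq I_{sc}^W$. Conversely, $\rho_i\in J$ for $i>n'$, while for $i\le n'$
\[
\rho_i=\big(\rho(\omega_i)-\tfrac{s_i}{d}u\big)+\tfrac{s_i}{d}(u-d).
\]
So it suffices to show that $J$ contains every element $p=\sum_{j=k}^{n'}c_j\rho(\omega_j)$ with $c_j\in\Z$ and $\eps(p)=\sum_j c_js_j=0$. We use descending induction on $k$. If $k=n'$, then $p=0$. If $k<n'$, then $c_ks_k=-\sum_{j>k}c_js_j$ is divisible by $s_k$ and by $d_{k+1}$, hence by $r_k$. Subtracting $\frac{c_ks_k}{r_k}e^{-\lambda_0}h_{1,k}$ from $p$ gives an element of the same form with $k+1$ in place of $k$.
\end{proof}

We can now prove \cite[Thm.3.4]{BDZ} for all root systems.

\begin{theorem}\label{thm:main}
Let $G$ be any split semisimple group such that $T^*$ has index $2$ in $\Lambda$. Then the ideal $I_{sc}^W\cap\Z[T^*]$ of $\Z[T^*]$ is generated by the elements $h_{k,i}$ of Definition~\ref{dfn:gen}.
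\end{theorem}

\begin{proof}
By Lemma~\ref{lem:principal} the $h_{k,i}$ belong to this ideal. Consider the ring involution $\tau$ of $\Z[\Lambda]$ given by $e^\lambda\mapsto(-1)^{|\lambda|}e^\lambda$. It fixes $\Z[T^*]$ pointwise and sends $u$ to $-u$. Hence $\tau(J)=J$ and $\tau(I_{sc}^W)=J+(u+d)$.

Let $f\in I_{sc}^W\cap\Z[T^*]$. Then $f=\tau(f)\in\tau(I_{sc}^W)$, so
\[
f\equiv g\,(u+d)\bmod J\qquad\text{for some }g\in\Z[\Lambda].
\]
Modulo $I_{sc}^W$ this congruence reads $0\equiv 2dg$. As $\Z[\Lambda]/I_{sc}^W$ is torsion-free (Lemma~\ref{lem:basis}), we get $g\in I_{sc}^W=J+(u-d)$. Therefore,
\[
f\in J+(u^2-d^2)=J .
\]
So $f=\sum f_{k,i}h_{k,i}$ with $f_{k,i}\in\Z[\Lambda]$. Since $f$ and the $h_{k,i}$ have degree $0$, we may replace each $f_{k,i}$ by its component of degree $0$, which lies in $\Z[T^*]$.
\end{proof}

\begin{corollary}\label{cor:K0}
For $G$ as in the theorem, $K_0(X)$ is the quotient of $\Z[T^*]$ by the ideal generated by the $n$ elements
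\[
h_{1,1},\ldots,h_{1,n'-1},\quad u^2-d^2,\quad \rho_{n'+1},\ldots,\rho_n .
\]
\end{corollary}

\begin{proof}
The elements $h_{2,i}$ were needed only to get $u^2-d^2\in J$. So Lemma~\ref{lem:principal} and Theorem~\ref{thm:main} hold, with the same proofs, if all the $h_{2,i}$ are replaced by this one element. Now apply \eqref{eq:K0}.
\end{proof}

\begin{remark}
For instance, let $G$ be adjoint of type ${\rm E}_7$, with the weights numbered as in \cite{Bou}. The fundamental weights of degree $1$ are $\omega_2$, $\omega_5$, $\omega_7$. Their orbits have $576$, $4032$ and $56$ elements, so $d=8$. The relations in $K_0(X)$ are $\rho_1,\rho_3,\rho_4,\rho_6$ together with
\begin{gather*}
e^{\omega_7}\big(7\rho(\omega_2)-72\rho(\omega_7)\big),\qquad e^{\omega_7}\big(\rho(\omega_5)-72\rho(\omega_7)\big),\\
\big(4\rho(\omega_2)-41\rho(\omega_7)\big)^2-64 .
\end{gather*}
\end{remark}

\section{The generators for arbitrary index}\label{sec:general}

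Section~\ref{sec:gen} used only the last sentence of Lemma~\ref{lem:basis}. In this section we use the basis itself to treat an arbitrary split semisimple group $G$. Nothing here is needed for Theorem~\ref{thm:main}.

As before, $\Z[\Lambda]$ is graded by the finite group $\Gamma=\Lambda/T^*$, and $\rho(\omega_i)$ is homogeneous of degree $\gamma_i=|\omega_i|$. The $\gamma_i$ generate $\Gamma$. For $\gamma\in\Gamma$ set
\[
D_\gamma=\gcd\Big\{s_1^{m_1}\cdots s_n^{m_n}\;\Big|\; m_i\ge0,\ \sum_i m_i\gamma_i=\gamma\Big\}.
\]
This is a finite computation, since each $m_i$ may be reduced modulo the order of $\gamma_i$. Choose an integer combination $u_\gamma$ of the corresponding products $\prod_i\rho(\omega_i)^{m_i}$ such that $\eps(u_\gamma)=D_\gamma$, taking $u_0=1$. Observe that $D_{\gamma+\gamma_i}$ divides $s_iD_\gamma$.

\begin{dfn}\label{dfn:general}
For each $\gamma\in\Gamma$ fix a weight $\nu_\gamma$ of degree $\gamma$. Define elements of $\Z[T^*]$ by
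\[
g_{\gamma,i}=e^{-\nu_\gamma-\omega_i}\Big(\rho(\omega_i)u_\gamma-\frac{s_iD_\gamma}{D_{\gamma+\gamma_i}}\,u_{\gamma+\gamma_i}\Big),\qquad \gamma\in\Gamma,\; 1\le i\le n.
\]
\end{dfn}

\begin{theorem}\label{thm:general}
For any split semisimple group $G$, the ideal $I_{sc}^W\cap\Z[T^*]$ of $\Z[T^*]$ is generated by the elements $g_{\gamma,i}$.
\end{theorem}

\begin{proof}
Let $J'$ and $J'_0$ be the ideals generated by the $g_{\gamma,i}$ in $\Z[\Lambda]$ and in $\Z[T^*]$, respectively. Then $J'$ is homogeneous and $J'_0$ is its component of degree $0$. Up to a unit, each $g_{\gamma,i}$ is a $W$-invariant of augmentation zero, so $J'\subseteq I_{sc}^W$.

The additive group $J'+\sum_\gamma\Z u_\gamma$ contains $1$ and is stable under multiplication by every $\rho(\omega_i)$. Hence it contains all products of the $\rho(\omega_i)$. By Lemma~\ref{lem:basis}, the elements $u_\gamma e^\lambda$ with $\gamma\in\Gamma$, $\lambda\in\Sigma$ then span $\Z[\Lambda]/J'$ over $\Z$. Passing to degree $0$, we can write any $f\in\Z[T^*]$ as
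\[
f\equiv\sum_{\lambda\in\Sigma}c_\lambda\,u_{-|\lambda|}\,e^\lambda\bmod J'_0,\qquad c_\lambda\in\Z .
\]
Modulo $I_{sc}^W$ the right hand side equals $\sum_\lambda c_\lambda D_{-|\lambda|}e^\lambda$. If $f\in I_{sc}^W$, then Lemma~\ref{lem:basis} forces all $c_\lambda=0$, that is, $f\in J'_0$.
\end{proof}

\begin{remark}
The proof also shows that the image of $\Z[T^*]$ in $\Z[\Lambda]/I_{sc}^W$ has the $\Z$-basis $\{D_{-|\lambda|}e^\lambda\}_{\lambda\in\Sigma}$. This additive description is not new. It corresponds to Panin's computation \cite{Panin} of $K_0$ of a twisted flag variety, in which the Steinberg basis is multiplied by the indices of the Tits algebras (see also \cite{Za}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{An}
A.~Ananyevskiy, {\em On the algebraic $K$-theory of some homogeneous varieties}, Doc. Math. 17 (2012), 167--193.

\bibitem{BDZ}
S.~Baek, R.~Devyatov, K.~Zainoulline, {\em The $K$-theory of versal flags and cohomological invariants of degree 3}, Doc. Math. 22 (2017), 1117--1148. Statement numbers refer to arXiv:1612.07278.

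\bibitem{BS}
M.~Beck, F.~Sottile, {\em Irrational proofs for three theorems of Stanley}, European J. Combin. 28 (2007), 403--409.

\bibitem{Bou}
N.~Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{GiZa}
S.~Gille, K.~Zainoulline, {\em Equivariant pretheories and invariants of torsors}, Transform. Groups 17 (2012), 471--498.

\bibitem{Hu}
J.~Humphreys, {\em Introduction to Lie algebras and representation theory}, Graduate Texts in Math. 9, Springer, 1972.

\bibitem{MNZ}
A.~Merkurjev, A.~Neshitov, K.~Zainoulline, {\em Invariants of degree 3 and torsion in the Chow group of a versal flag}, Compos. Math. 151 (2015), 1416--1432.

\bibitem{Panin}
I.~Panin, {\em On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory 8 (1994), 541--585.

\bibitem{Pi}
H.~Pittie, {\em Homogeneous vector bundles on homogeneous spaces}, Topology 11 (1972), 199--203.

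\bibitem{SvdK}
A.~Samokhin, W.~van der Kallen, {\em Highest weight category structures on ${\rm rep}(B)$ and full exceptional collections on generalized flag varieties over $\Z$}, arXiv:2407.13653.

\bibitem{St}
R.~Steinberg, {\em On a theorem of Pittie}, Topology 14 (1975), 173--177.

\bibitem{Za}
K.~Zainoulline, {\em Twisted gamma filtration of a linear algebraic group}, Compos. Math. 148 (2012), 1645--1654; arXiv:1102.0037.

\end{thebibliography}

\end{document}
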